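\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\nm}{Nm}

\begin{document}

\title{Openness of projectivity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
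In characteristic $p$, projectivity is open in families of algebraic spaces with rational singularities if and only if numerical triviality of 1-cycles is preserved by specialization. Thus openness follows from the Tate conjecture for surfaces. We prove it unconditionally for rationally chain connected fibers, uniruled 3-folds and several other classes.
\end{abstract}

\maketitle

Consider a proper family of algebraic spaces whose special fiber is projective and whose general fibers have rational singularities. In characteristic 0, Koll\'ar proved that the general fibers are also projective \cite[Cor.3]{kol}. His argument goes through the singular cohomology of the complex points. He asked whether the result holds in positive characteristic, and what could play the role of topology there \cite[Question 4]{kol}.

His proof has two parts. First, an ample line bundle on the special fiber assigns a degree to every curve on a general fiber, and these degrees satisfy Seshadri's inequality. Second, the Lefschetz theorems show that these degrees depend only on the numerical class of the curve. The first part is easy to do in any characteristic. The second part leads to an old open problem about algebraic cycles, and one might hope that a different proof avoids it. We show that no proof can.

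\medskip

$\bullet$ In characteristic $p$, openness of projectivity is equivalent to the specialization of numerical equivalence for 1-cycles.

\medskip

In the following, $T$ is a smooth curve over an algebraically closed field of characteristic $p$, and $0\in T$ is a closed point. See Definition~\ref{rtl.defn} for 1-rational singularities.

\begin{thm}\label{main.thm}
For a given prime $p$, the following statements are equivalent.
\begin{enumerate}
\item Let $g:X\to S$ be a proper morphism of algebraic spaces of finite type over a field of characteristic $p$, flat over a dense open $S^*\subset S$. Suppose that $X_0$ is projective for some $0\in S$, and that the geometric fibers over $S^*$ have 1-rational singularities. Then $0$ has an open neighborhood $U$ such that $U\cap S^*$ is a finite union of locally closed subspaces, over each of which $g$ is projective.
\item Let $X\to T$ be a proper, flat morphism of schemes. If $X_0$ is projective and all other fibers are smooth 3-folds, then the generic fiber is projective.
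\item Let $Y\to T$ be a projective, flat morphism whose geometric generic fiber is smooth and connected. Then every numerically trivial 1-cycle on the geometric generic fiber specializes to a numerically trivial 1-cycle on $Y_0$.
\end{enumerate}
\end{thm}

{\it Remarks} (\ref{main.thm}.4) We do not prove that these statements are true, so Koll\'ar's question is not fully settled here. Theorem~\ref{uncond.thm} gives the cases that we can prove outright. Only equal characteristic is considered.

(\ref{main.thm}.5) As in \cite{kol}, the special fibers may have arbitrary singularities. A 1-cycle is called numerically trivial if every line bundle has degree 0 on it.

(\ref{main.thm}.6) The behavior of numerical equivalence under specialization is discussed by Grothendieck in \cite[X.7]{sga6}. A close relative of (\ref{main.thm}.3), for cycles of all dimensions, is conjectured by Kahn in his work on height pairings \cite[Sec.5]{kahn-ht}. He proves it for divisors, for 0-cycles and in some further cases.

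\medskip

{\it Idea of proof.} The implication (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.1) follows the plan of \cite{kol}. The additional ingredient is a descent result for line bundles, Proposition~\ref{descent.prop}, which in characteristic 0 comes from the exponential sequence.

The main point is (\ref{main.thm}.2) $\Rightarrow$ (\ref{main.thm}.3). There is a classical way to destroy projectivity: take two disjoint, numerically equivalent rational curves with normal bundle $\o(-1)^{\oplus 2}$ on a 3-fold, and flop only one of them. If the two curves become numerically independent on a special fiber, then the flop can stay projective there. We show that every counterexample to (\ref{main.thm}.3) can be brought to this very special form.

Write the 1-cycle as $C_1-C_2$. A degree $N$ map $C_i\to\p^1$ gives a rational curve $\Gamma_i$ on a Hilbert scheme of $N$ points, and taking norms of line bundles preserves all degrees. With a careful choice the $\Gamma_i$ are numerically equivalent (Proposition~\ref{hilb.prop}). We cut down to a 3-fold through the $\Gamma_i$ and correct their normal bundles by blow-ups and ramified covers, without creating any divisor that distinguishes them (Proposition~\ref{3fold.prop}). Finally we build a model over $T$ on which the flop can be performed.

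\medskip

The next result needs no conjectures. It is proved in Paragraph~\ref{uncond.pf}.

\begin{thm}\label{uncond.thm}
The conclusion of (\ref{main.thm}.1) holds if, in addition, every irreducible component $F$ of a geometric fiber over $S^*$ has the following property.
\begin{enumerate}
\item There is a product $P$ of smooth projective curves, smooth projective surfaces and Abelian varieties, and a rational map $P\dashrightarrow F$, such that a chain of rational curves connects the geometric generic point of $F$ to the closure of the image of $P$.
\end{enumerate}
\end{thm}

The product may be empty and the chain may have length 0. Thus (\ref{uncond.thm}.1) holds if $F$ is rationally chain connected, or a uniruled 3-fold, or birational to a Kummer variety or to a symmetric power of a surface.

For arbitrary fibers we get the following; see Paragraph~\ref{tate.pf}.

\begin{cor}\label{tate.cor}
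Statements (\ref{main.thm}.1--3) are true if either of the following holds for some prime $\ell\neq p$.
\begin{enumerate}
\item (Standard conjecture D for 1-cycles.) Numerical and $\ell$-adic homological equivalence agree for 1-cycles on smooth projective varieties over algebraically closed fields of characteristic $p$.
\item The $\ell$-adic Tate conjecture for divisors on smooth projective surfaces over ${\mathbb F}_p$.
\end{enumerate}
\end{cor}

So a negative answer to Koll\'ar's question would disprove both conjectures. (A proof of the Tate conjecture is announced in \cite{sun}; we do not rely on it.) Our construction also reduces the first one to a very concrete case; see Paragraph~\ref{D.pf}.

\begin{cor}\label{D.cor}
Statement (\ref{tate.cor}.1) is equivalent to its special case for cycles $\Lambda_1-\Lambda_2$, where the $\Lambda_i$ are disjoint, smooth, rational curves with normal bundle $\o(-1)^{\oplus 2}$ on a smooth projective 3-fold.
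\end{cor}

A reduction of a similar flavor, of the Hodge conjecture to nodal hypersurfaces, is due to Thomas \cite{thomas}.

\begin{ques} Does (\ref{main.thm}.2) become strictly weaker if $X_0$ is required to be smooth? Our construction controls $X_0$ only along the two flopping curves.
\end{ques}

\section{Specialization and Seshadri's inequality}

\begin{say}[Notation]\label{notation}
Set $R=\o_{T,0}$. Let $t$ be a local parameter, $k$ the residue field and $K$ the quotient field. Fix an embedding of $\bar K$ into an algebraic closure of the completion of $K$. {\it Extending $R$} means replacing $k$ by a larger algebraically closed field and $T$ by a finite cover, compatibly with this choice. Anything of finite type over the algebraic closure of a finitely generated extension of $K$ becomes defined over $K$ after extending $R$. We write $H^2(\ )$ for $H^2_{\text{\'et}}(\ ,\q_\ell(1))$, and often use additive notation for line bundles.

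Let $X\to\spec R$ be proper and $L_0$ a line bundle on $X_0$. By proper base change, $c_1(L_0)$ extends uniquely to $X_{\hat R}$. Let $\theta\in H^2(X_{\bar K})$ be the resulting class; its formation commutes with pull-backs. Let $C\subset X_K$ be a curve with closure $\cC\subset X$. Then
$$
\theta\cap[C]=\deg (L_0|_{\cC_0}).
\eqno{(\ref{notation}.1)}
$$
Indeed, $L_0|_{\cC_0}$ lifts to a line bundle on $\cC_{\hat R}$ since $H^2(\cC_0,\o)=0$, and the restriction of $\theta$ is the Chern class of the lift.

We call a class in $H^2$ of a smooth projective variety {\it numerical} if it vanishes on all numerically trivial 1-cycles. Thus (\ref{main.thm}.3) says that $\theta$ is numerical for every line bundle $L_0$ on $Y_0$.
\end{say}

Seshadri's criterion says that a line bundle $L$ on a proper algebraic space is ample iff there is an $\epsilon>0$ with $\deg L|_C\geq\epsilon\cdot\mult_xC$ for all integral curves $C$ and all $x\in C$; see \cite[Thm.8]{kol}. The next lemma is the algebraic form of the key step of \cite{kol}.

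\begin{lem}\label{sesh.lem}
If $L_0$ is ample, then there is an $\epsilon>0$ such that $\theta\cap[C]\geq\epsilon\cdot\mult_xC$ for all integral curves $C\subset X_{\bar K}$ and all $x\in C$.
\end{lem}

Proof. Take the $\epsilon$ that Seshadri's criterion gives for $L_0$. Extend $R$ so that $C$ is defined over $K$ and $x$ gives a section of $\cC$, passing through $x_0\in\cC_0$. By (\ref{notation}.1) it is enough to show that $\mult_{x_0}[\cC_0]\geq\mult_xC$.

Let $A$ be the complete local ring of $\cC$ at $x_0$ and $I\subset A$ the ideal of the section. Then $I$ maps onto the maximal ideal of $A/tA$. So, for general $h\in I$, the ring $A/tA$ is finite of rank $d=\mult_{x_0}[\cC_0]$ over $k[[h]]$. Since $A$ has no $t$-torsion, it is finite of rank $d$ over $\hat R[[h]]$. Therefore $\mult_xC=e(A_I)\leq e(h,A_I)\leq d$. \qed

\section{Descent of line bundles}

\begin{defn}\label{rtl.defn}
A normal algebraic space $X$ over an algebraically closed field has {\it 1-rational singularities} if there is a projective, birational morphism $g:X'\to X$ such that $X'$ is smooth and $R^1g_*\o_{X'}=0$.
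\end{defn}

In characteristic 0 the following is \cite[12.1.4]{km-flips}; see also \cite[Thm.5.11]{bffu}. The idea that a local Picard group is determined by a finite thickening goes back to the work of Artin and Boutot; see \cite{boutot}.

\begin{prop}\label{descent.prop}
Let $g:X'\to X$ be as in Definition~\ref{rtl.defn}, and $N$ a line bundle on $X'$ that is numerically trivial on the fibers of $g$. Then a positive power of $N$ is the pull-back of a line bundle on $X$.
\end{prop}

Proof. Let $\Omega$ be the base field and $(A,\m)$ the complete local ring of $X$ at a closed point. Set $V=X'\times_X\spec A$ and $I=\m\o_V$, and let $V_n\subset V$ be defined by $I^n$. It is enough to show that a power $N^m$ is trivial on $V$. Indeed, $g_*N^m$ is then invertible near the point and pulls back to $N^m$, and $X$ is quasi-compact.

First we find a $c$ such that, for $i=1,2$ and $n\geq 2c$,
$$
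{\mathcal K}^i_n:=\ker\bigl[H^i(V,I^n)\to H^i(V,\o_V)\bigr]\qtq{maps to 0 in} H^i(V,I^{n-c}).
\eqno{(\ref{descent.prop}.1)}
$$
By \cite[3.3.2]{ega3}, $\oplus_nH^i(V,I^n)$ is a finite module over $\oplus_n\m^n$. So its submodule $\oplus_n{\mathcal K}^i_n$ is generated in degrees $j\leq c$ for some $c$. Each ${\mathcal K}^i_j$ is a quotient of $H^{i-1}(V_j,\o)$, hence killed by $\m^c$. Writing $\m^{n-j}=\m^{n-j-c}\cdot\m^c$ gives (\ref{descent.prop}.1).

Next let $n\geq 2c+1$. We claim that
$$
H^1(V,I^n/I^{2n})\to H^1(V,I^{n-c}/I^{n+1})\qtq{is zero.}
\eqno{(\ref{descent.prop}.2)}
$$
The boundary of a class $y$ on the left lies in ${\mathcal K}^2_{2n}$, so it dies in $H^2(V,I^{2n-c})$. Thus the image of $y$ in $H^1(V,I^n/I^{2n-c})$ lifts to $H^1(V,I^n)$. This group equals ${\mathcal K}^1_n$ since $H^1(V,\o_V)=0$, so the lift dies in $H^1(V,I^{n-c})$. As $2n-c\geq n+1$, this proves (\ref{descent.prop}.2).

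Both ideals in (\ref{descent.prop}.2) have square 0. So, for every $\Omega$-algebra $B$, a line bundle on $V_{2n}\otimes B$ that is trivial on $V_n\otimes B$ is also trivial on $V_{n+1}\otimes B$.

Let $G_n$ be the reduced closure of the subgroup generated by $N|_{V_n}$ in the Picard scheme of $V_n$. It is a smooth group, of finite type since $N|_{V_n}$ is numerically trivial \cite[XIII.4.6--7]{sga6}. The maps $G_{2n}\to G_{n+1}\to G_n$ are surjective, hence faithfully flat. So the scheme-theoretic kernel of $G_{n+1}\to G_n$ is the image of the kernel of $G_{2n}\to G_n$, and we have just seen that this image is trivial.

Thus the $G_n$ stabilize to a group $G$. Its Lie algebra injects into $\varprojlim H^1(V_n,\o)=H^1(V,\o_V)=0$, so $G$ is finite, say of order $m$. Then $N^m$ is trivial on every $V_n$, hence on $V$ by the theorem on formal functions. \qed

\begin{prop}\label{crit.prop}
Let $X\to\spec R$ be proper and $L_0$ an ample line bundle on $X_0$. Let $F$ be a connected component of $X_{\bar K}$, with 1-rational singularities. Take $g:F'\to F$ as in Definition~\ref{rtl.defn} and an alteration $Y\to F'$ with $Y$ smooth and projective. If $\theta|_Y$ is numerical, then $F$ is projective.
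\end{prop}

Such a $Y$ exists by Chow's lemma and \cite{dej}.

\medskip

Proof. By (\ref{notation}.1), $\theta$ has integer values on curves. So there is a $\q$-divisor $M$ on $Y$ that has the same degree as $\theta$ on every curve.

Take a finite normal extension of $\bar K(F)$ containing $\bar K(Y)$, with automorphism group $G$. Let $F''$ be the normalization of $F'$ in this field. Normalizing a component of the fiber product over $F'$ of the conjugates of $Y$, we get a normal projective $G$-variety $Y'$, with a morphism to $Y$ and a birational $G$-morphism to $F''$. Let $M'$ be the $G$-average of the pull-back of $M$ to $Y'$. It still agrees with $\theta$ on curves.

The push-forward of $M'$ to $F''$ is $G$-invariant, so it is the pull-back of a $\q$-divisor $N$ on $F'$. Since $F'$ is smooth, $N$ is $\q$-Cartier. Now $M'-N|_{Y'}$ is both exceptional and numerically trivial over $F''$. It is therefore 0 by the negativity lemma \cite[3.39]{km-book}. Thus $N$ agrees with $\theta$ on all curves in $F'$.

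In particular $N$ is numerically trivial on the fibers of $g$. By Proposition~\ref{descent.prop}, a multiple $mN$ descends to a line bundle $L$ on $F$, and $\deg L|_C=m\,\theta\cap[C]$ for all curves $C\subset F$. So $L$ is ample by Lemma~\ref{sesh.lem} and Seshadri's criterion. \qed

\section{Projectivity of general fibers}

\begin{say}[Reduction to 1-parameter families]\label{reduction}
To get the conclusion of (\ref{main.thm}.1), it is enough to prove that $X_s$ is projective whenever $s\in S^*$ specializes to $0$.

To see this, use Noetherian induction on closed subspaces $S'\subset S$, and let $s$ be a generic point of $S'\cap S^*$. If $s$ does not specialize to $0$, we remove its closure from $U$. Otherwise $X_s$ is projective, so $g$ is projective over an open neighborhood of $s$ in $S'\cap S^*$. We take this as a stratum and continue with its complement in $S'$.

Now let $s\neq 0$ specialize to $0$. A divisorial valuation on an \'etale chart of the closure of $s$ gives, after enlarging the field of constants, a morphism $\spec R\to S$ with image $\{s,0\}$. Projectivity does not depend on the base field. So it remains to prove that each connected component $F$ of $X_{\bar K}$ is projective. By Proposition~\ref{crit.prop}, we only need to show that $\theta|_Y$ is numerical.
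\end{say}

\begin{say}[Proof of (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.1) $\Rightarrow$ (\ref{main.thm}.2)]
Extend $R$ so that $Y\to F$ is defined over $K$, and take a projective, flat model of $Y$ over $R$. After a blow-up with center in the special fiber, it has a morphism to $X_R$ by \cite[5.7.12]{rg}. Applying (\ref{main.thm}.3) to this model shows that $\theta|_Y$ is numerical. Finally, (\ref{main.thm}.2) is a special case of (\ref{main.thm}.1). \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{tate.cor}]\label{tate.pf}
Under (\ref{tate.cor}.1) every class is numerical, so (\ref{main.thm}.3) holds. The implication (\ref{tate.cor}.2) $\Rightarrow$ (\ref{tate.cor}.1) is known; we recall the argument.

By theorems of Morrow and Ambrosi, (\ref{tate.cor}.2) implies the Tate conjecture for divisors on all smooth projective varieties over finitely generated fields of characteristic $p$; see \cite{ambrosi, kahn-tate}. Let $Z$ be a numerically trivial 1-cycle on such a variety, of dimension $n\geq 2$, and let $A$ be ample. By the hard Lefschetz theorem \cite[4.1.1]{weil2}, $[Z]=A^{n-2}\gamma$ for a Galois invariant $\gamma\in H^2$. So $\gamma$ is a $\q_\ell$-combination of divisors. It is orthogonal to all divisors for the form $(A^{n-2}\cdot x\cdot y)$, which is nondegenerate on divisor classes by the Hodge index theorem. Thus $\gamma=0$. \qed
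\end{say}

\begin{say}[Proof of Theorem~\ref{uncond.thm}]\label{uncond.pf}
The argument is a variant of the method of Bloch and Srinivas \cite{bs}. We use four facts about classes on smooth projective varieties.
\begin{enumerate}
\item The pull-back of a numerical class is numerical.
\item A class is numerical if its pull-back by an alteration is.
\item If two classes agree on a dense open set and one is numerical, so is the other.
\item Every class on $P$ is numerical.
\end{enumerate}
The first two hold since push-forward and pull-back of cycles preserve numerical triviality. In the third, the difference is a $\q_\ell$-combination of divisors by purity. For the last, the standard conjecture of Lefschetz type holds for curves, surfaces, Abelian varieties and their products \cite[Sec.2 and its Appendix]{kleiman}. So every 1-cycle on $P$ is homologous to $A^{n-2}\gamma$ for a $\q$-divisor $\gamma$, and we conclude as in Paragraph~\ref{tate.pf}. (The case $\dim P\leq 1$ is clear.)

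Use the notation of Paragraph~\ref{reduction}. Let $P_1$ be a smooth projective alteration of the closure of the graph of $P\dashrightarrow F$. This map is defined on an open $P^\circ\subset P$ whose complement has codimension $\geq 2$. By purity, $\theta|_{P^\circ}$ extends to a class on $P$. Thus $\theta|_{P_1}$ is numerical by (4), (1) and (3).

Now spread out the chain of rational curves. We get a smooth variety $U$, a dominant, generically finite morphism $U\to Y$ and a morphism $U\to P_1$. The two composites $U\to F$ are linked by a chain of morphisms $\p^1\times U\to F$. The sections $0$ and $\infty$ induce the same map $H^2(\p^1\times U)\to H^2(U)$, so the two pull-backs of $\theta$ to $U$ are equal.

Take a smooth projective alteration $Y_1$ of a compactification of $U$, with morphisms to $Y$ and to $P_1$. By (1) and (3), the pull-back of $\theta|_Y$ to $Y_1$ is numerical. So $\theta|_Y$ is numerical by (2). \qed
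\end{say}

\section{Rational curves on Hilbert schemes}

We now start the proof of (\ref{main.thm}.2) $\Rightarrow$ (\ref{main.thm}.3). The first step replaces an arbitrary 1-cycle by a difference of two rational curves.

\begin{prop}\label{hilb.prop}
Let $Y\to\spec R$ be projective and flat, with $Y_{\bar K}$ smooth and connected. Let $L_0$ be a line bundle on $Y_0$, and $Z\neq 0$ a numerically trivial 1-cycle on $Y_{\bar K}$. After extending $R$, there are a projective $R$-scheme $\cH$, a line bundle $D_0$ on $\cH_0$ and morphisms $\sigma_1,\sigma_2:\p^1_R\to\cH$ such that
\begin{enumerate}
\item $\deg\sigma_1^*D_0-\deg\sigma_2^*D_0=\theta\cap[Z]$,
\item over $\bar K$ the $\sigma_i$ map to a smooth, irreducible, open subset $H\subset\cH_{\bar K}$, and their graphs are disjoint, and
\item $\deg\sigma_1^*M=\deg\sigma_2^*M$ for every line bundle $M$ on $H$.
\end{enumerate}
\end{prop}

Proof. Write $Z$ as a sum of integral curves with coefficients $\pm1$, allowing repetitions. Let $B$ be the disjoint union of their normalizations. Pick a point $y\in Y_{\bar K}$ on none of the curves. Let $h_1:B\to Y_{\bar K}$ be the natural map on the positive components and the constant map to $y$ on the negative ones. Define $h_2$ the other way around. Then $h_{1*}B-h_{2*}B=Z$, and $h_1(b)\neq h_2(b)$ for every $b\in B$.

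Extend $R$ so that all these are defined over $K$. Take a normal, projective, flat model $\cB\subset\p^r_R$ of $B$, with $r\geq 2$, to which both $h_i$ extend. Choose a finite morphism $\pi:\cB\to\p^1_R$. It is flat since $\cB$ is Cohen--Macaulay. Its degree $N$ is at least 2 since $B$ is disconnected.

Set $\cH=\hilb^N(\p^r\times Y/R)$, with universal family $\cZ\to\cH$. The $h_i$ give embeddings $j_i:\cB\to\p^r\times Y$, and the fibers of $\pi$ then define $\sigma_i:\p^1_R\to\cH$. Let $D_0$ be the norm of the pull-back of $L_0$ to $\cZ_0$. Norms commute with base change, so
$$
\deg\sigma_i^*D_0=\deg(h_i^*L_0|_{\cB_0})=\theta\cap[h_{i*}B].
$$
This proves (1).

From now on we work over $\bar K$, and set $Y_1=\p^r\times Y_{\bar K}$. Let $P\subset\hilb^N(\p^r)$ be the open set of local complete intersections. These are unobstructed and smoothable. So $P$ is smooth and irreducible, and the locus $P^\circ$ of reduced subschemes is dense. Let $H\subset\cH_{\bar K}$ be the open set of subschemes that project isomorphically onto a member of $P$. The morphism $H\to P$ is smooth, and its fiber over $[\Sigma]$ is the irreducible scheme $\operatorname{Mor}(\Sigma,Y_{\bar K})$. This gives (2). Note that $\sigma_1$ and $\sigma_2$ have the same projection to $P$.

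Let $H^\circ\subset H$ be the preimage of $P^\circ$. Ordering the points gives an $S_N$-torsor over $H^\circ$. This torsor is an open subset of $Y_1^N$ whose complement has codimension $r\geq 2$. So a line bundle $M$ on $H$ determines a line bundle $\tilde M$ on $Y_1^N$, whose class is $S_N$-invariant. By the theorem of the cube, $\tilde M$ is a product of pull-backs by the projections $p_{ij}:Y_1^N\to Y_1^2$. Symmetrizing, we get
$$
\tilde M^{N!}\cong\textstyle\bigotimes_{i\neq j}p_{ij}^*G\qtq{for some line bundle $G$ on} Y_1^2.
$$
The right side corresponds to the line bundle
$$
M_G:=\nm_{\cZ\times_H\cZ/H}(G)\otimes\nm_{\cZ/H}(\Delta^*G)^{-1}
$$
on $H$, where $\Delta$ is the diagonal of $Y_1$. Thus $M^{N!}\otimes M_G^{-1}$ is trivial on the torsor, hence torsion on $H^\circ$. Every prime divisor in $H\setminus H^\circ$ is the preimage of a divisor on $P$. So a power of $M^{N!}\otimes M_G^{-1}$ is pulled back from $P$, and it is enough to check (3) for $M_G$.

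The curve $B\times_{\p^1}B\subset B\times B$ is the pull-back of the diagonal of $\p^1\times\p^1$. It is therefore linearly equivalent to $\pi^*({\rm pt})\times B+B\times\pi^*({\rm pt})$. Setting $C_i=j_{i*}B$, we obtain
$$
\deg\sigma_i^*M_G=N\bigl(G\cdot({\rm pt}\times C_i)\bigr)+N\bigl(G\cdot(C_i\times{\rm pt})\bigr)-(\Delta^*G\cdot C_i).
$$
The cycles $C_1, C_2$ have the same projection to $\p^r$, and their projections to $Y_{\bar K}$ differ by $Z$. So they are numerically equivalent on $Y_1$, and (3) follows. \qed

\section{Pairs of quadrics on 3-folds}

Set $Q=\p^1\times\p^1$. It is easier to work with the exceptional divisors over the two curves than with the curves themselves.

\begin{defn}\label{pair.defn}
A {\it pair of quadrics of type $(a,b)$} on a scheme $V$ consists of a morphism $(u,v):V\to Q$ and disjoint Cartier divisors $E_1,E_2\subset V$, such that each $E_i$ maps isomorphically to $Q$ and has normal bundle $\o(-a,-b)$. Here $a,b>0$, and we write $E=E_1+E_2$. The pair is {\it matched} if
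$$
M|_{E_1}-M|_{E_2}\in\q\cdot(a,b)\subset\pic(Q)_\q\qtq{for every line bundle $M$ on $V$.}
$$
\end{defn}

We need three simple observations.

(\ref{pair.defn}.1) If $V$ is regular, then line bundles extend from open subsets, so being matched depends only on a Zariski neighborhood of $E$. The quadrics of a matched pair lie on the same connected component of $V$.

(\ref{pair.defn}.2) Let $\rho:V'\to V$ be finite and flat, lying over a finite, flat map $\tau:Q\to Q$. (We allow a finite extension of the base field.) Assume that $V'$ carries a pair of quadrics with $\rho^*E_i=eE_i'$. Then
$$
\nm_\rho(M)|_{E_i}=e\cdot\nm_\tau(M|_{E'_i}).
$$
The map $\nm_\tau$ is injective on $\pic(Q)_\q$, and it sends the normal bundle of $E_i'$ to a multiple of that of $E_i$. So if the pair on $V$ is matched, so is the pair on $V'$.

(\ref{pair.defn}.3) If $V$ is projective and has a matched pair of type $(a,a)$, then it has an ample $A$ with $A|_{E_i}\cong\o(d_i,d_i)$. Indeed, for any line bundle the difference of its two degrees on $E_i$ does not depend on $i$. So we can correct any ample line bundle by a nonnegative multiple of $u^*\o(1)$ or of $v^*\o(1)$.

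\begin{lem}\label{cast.lem}
Let $V$ be projective over a field or over $R$, with a pair of quadrics of type $(a,a)$. Let $A$ be a line bundle with $H^1(V,A)=0$ and $A|_{E_i}\cong\o(ac_i,ac_i)$, where the $c_i$ are positive integers. Then
$$
H^0(V,A+c_1E_1+c_2E_2)\to H^0(E_1,\o)\oplus H^0(E_2,\o)
$$
is surjective. If $A$ is very ample, these sections define a morphism that maps the $E_i$ to disjoint sections, and maps $V\setminus E$ isomorphically onto the rest of the image.
\end{lem}

Proof. Since $H^1(Q,\o(j,j))=0$ for $j\geq 0$, induction gives $H^1(V,A+j_1E_1+j_2E_2)=0$ for $0\leq j_i\leq c_i$. The case $j_i=c_i-1$ proves surjectivity. Outside $E$ we use the sections of $A$. \qed

\begin{prop}\label{3fold.prop}
Let $\bar H$ be a projective variety of dimension $n\geq 3$ over an algebraically closed field $\Omega$. Let $H\subset\bar H$ be a smooth open subset and $u:\bar H\to\p^1$ a morphism. Let $\Gamma_1,\Gamma_2\subset H$ be disjoint sections of $u$ on which every line bundle on $H$ has the same degree.

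Then, over the algebraic closure of a finitely generated extension of $\Omega$, there are a smooth projective 3-fold $W$ with a matched pair of quadrics of type $(1,1)$, and a morphism $\phi:W\to\bar H$, compatible with $u$, such that $\phi(E_i)=\Gamma_i$.
\end{prop}

Proof. {\it Step 1: cutting down.} Set $\Gamma=\Gamma_1\cup\Gamma_2$, with ideal $I$. Let $A$ be sufficiently ample on $\bar H$. Then $I\otimes A$ is globally generated and its sections surject onto those of $I/I^2\otimes A$. The latter bundle is a sum of line bundles of positive degree on each $\Gamma_i$.

Let $z_1,\dots,z_{n-1}$ be generic sections of $I\otimes A$. That is, their coefficients are independent variables, generating a field $\Omega_1$ over $\Omega$. They give a map
$$
\o_\Gamma^{\oplus(n-1)}\to I/I^2\otimes A
\eqno{(\ref{3fold.prop}.1)}
$$
of bundles of equal rank. Its determinant has only simple zeros, and $z_3,\dots,z_{n-1}$ are linearly independent at every point of $\Gamma$. Indeed, the sections generate the 1-jets, and at a given point each condition fails in codimension $\geq 2$. The number of zeros on $\Gamma_i$ is
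$$
\delta=(n-1)(A\cdot\Gamma_i)+(K_H\cdot\Gamma_i)+2,
$$
which is positive and independent of $i$.

Let $V\subset H_{\Omega_1}$ be defined by $z_3=\dots=z_{n-1}=0$. It is a smooth 3-fold along $\Gamma$. If the coefficients are viewed as coordinates, the same equations define a vector bundle over $H\setminus\Gamma$. The scheme $V\setminus\Gamma$ is the generic fiber of its projection to the coefficient space. Hence $V$ is regular and irreducible, and $\pic(H)\to\pic(V)$ is surjective. For the same reason, $(z_1=z_2=0)$ is a regular, irreducible curve in $V\setminus\Gamma$. Let $\Gamma'$ be its closure in $V$.

\smallskip

{\it Step 2: blowing up.} Away from the zeros of the determinant, $z_1,z_2$ generate the ideal of $\Gamma\subset V$. At a zero, (\ref{3fold.prop}.1) has corank 1. So there are local parameters $x,y,w$ on $V$ such that $\Gamma=(x=y=0)$ and $(z_1,z_2)=(x,wy)$. Thus $\Gamma'=(x=w=0)$.

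Blow up $\Gamma'$ to get a regular 3-fold $V_1$, with irreducible exceptional divisor $E'$. We keep the notation $\Gamma_i$ for the birational transforms. Then $(E'\cdot\Gamma_i)=\delta$, so every line bundle on $V_1$ has the same degree on $\Gamma_1$ and $\Gamma_2$.

By the local form, $z_1,z_2$ give sections of $A-E'$ whose common zero scheme is exactly $\Gamma$. So the $\Gamma_i$ have normal bundle $\o(-a)^{\oplus 2}$, where $a=\delta-(A\cdot\Gamma_i)$. This is positive for $A$ sufficiently ample.

Blow up $\Gamma$ to get $V_2$, and set $v=(z_1:z_2)$. The exceptional divisors form a pair of quadrics of type $(a,1)$. It is matched, since $\pic(V_2)$ is generated by $\pic(V_1)$ and the $E_i$.

\smallskip

{\it Step 3: taking covers.} Shrink $V_2$ around $E$ so that $(u,v)$ is smooth. Pass to the algebraic closure of $\Omega_1$, and then pull back by a degree $a$ map of the $v$-line to itself. By (\ref{pair.defn}.1--2), we get a smooth, connected 3-fold $V_3$ with a matched pair of type $(a,a)$.

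We claim that $\o(E)$ is an $a$th power in a Zariski neighborhood of $E$. Take a projective compactification of $V_3$ to which $(u,v)$ extends, and an ample $A_0$ on it as in (\ref{pair.defn}.3). For $m\gg 0$, Lemma~\ref{cast.lem} applies to
$$
E+(u,v)^*\o(a,a)+a^2mA_0,\qtq{with} c_i=amd_i.
$$
So the sum of this line bundle and $c_1E_1+c_2E_2$ has a section with no zeros on $E$. All terms of that sum, except the first one, are divisible by $a$. This proves the claim.

We can now shrink $V_3$ and take the degree $a$ cyclic cover $V_4$ branched along $E$. Its local equation is $z^a=e$, where $e$ defines $E$. So $V_4$ is smooth along the preimage of $E$, even if $p\mid a$. The reduced preimages of the $E_i$ form a pair of type $(1,1)$, matched by (\ref{pair.defn}.2).

Finally, take a smooth neighborhood of this pair and compactify it so that the maps to $\bar H$ and $Q$ extend. By \cite{cp}, a projective 3-fold has a projective resolution that is an isomorphism over the smooth locus. This gives $W$. \qed

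\section{Flopping one of two curves}

We need a model of $W$ over $R$ on which the quadrics have good reduction.

\begin{lem}\label{model.lem}
Let $W'$ be an integral, projective, flat $R$-scheme. Let $E\subset W'$ be a closed subscheme, smooth over $R$, such that $E_K$ is a Cartier divisor. Then there is a blow-up $W\to W'$, with center in the special fiber, on which $E$ lifts isomorphically to a Cartier divisor.
\end{lem}

Proof. Let $I$ be the ideal of $E$, and define $J$ by letting $J/I^2$ be the $t$-torsion of $I/I^2$. Then $I/J$ is invertible on $E_K$ and torsion-free. Its double dual ${\mathcal L}$ on $E$ is invertible since $E$ is regular, and $t^c{\mathcal L}\subset I/J$ for some $c$. Let $I'\subset I$ be the preimage of $t^c{\mathcal L}$. Choose $m\geq c$ such that $t^mJ\subset I'^2$, and blow up $(I',t^m)$.

Over an affine open $\spec A$, consider the chart $A'=A[I'/t^m]$. Since $t^mI\subset I'$, the map $A\to A/I$ extends to $A'$, with kernel $I''=(I'/t^m)$. This lifts $E$. Locally $I'=(e)+J$ for some $e$, and $J/t^m\subset I''^2$. So $e/t^m$ generates $I''$ along $E$ by Nakayama's lemma. \qed

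\begin{say}[Proof of (\ref{main.thm}.2) $\Rightarrow$ (\ref{main.thm}.3)]\label{main.pf}
Assume that (\ref{main.thm}.3) fails. Then there are $Y$, $L_0$ and a numerically trivial $Z$ with $\theta\cap[Z]>0$. Proposition~\ref{hilb.prop} gives $\cH$, $D_0$ and the $\sigma_i$, with
$$
\theta_1>\theta_2,\qtq{where}\theta_i:=\deg\sigma_i^*D_0.
$$
Apply Proposition~\ref{3fold.prop} to the graphs of the $\sigma_i$ in $H\times\p^1$, and extend $R$. We get a smooth projective 3-fold $W_K$ with a pair of quadrics of type $(1,1)$, matched over $\bar K$. It has a morphism $\psi:W_K\to\cH_K$ with $\psi|_{E_i}=\sigma_i\circ u$.

\smallskip

{\it The model.} By (\ref{pair.defn}.3) and Lemma~\ref{cast.lem}, there is a morphism $\chi:W_K\to\p^m_K$ that contracts the $E_i$ to distinct points $x_i$ and contracts nothing else. Choose coordinates in which the $x_i$ stay distinct modulo $t$. The morphism
$$
(\psi,u,v,\chi):W_K\to(\cH\times Q\times\p^m)_K
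$$
is finite. Let $W'$ be the normalization, in the function field of $W_K$, of the closure of the image in $\cH\times Q\times\p^m$.

The closure of $E_i$ in $W'$ is finite and birational over $\{(\sigma_i(u),u,v,x_i)\}\cong Q_R$. So these closures are disjoint and isomorphic to $Q_R$. Lemma~\ref{model.lem} now gives a projective, flat model $W$ with a pair of quadrics over $R$ and a morphism $\psi:W\to\cH$. The pair is matched and has type $(1,1)$, since $\pic(Q_R)=\pic(Q_K)$.

Let $s_i,f_i$ be the rulings of $E_i$ contracted by $v$ and by $u$, respectively. Then $(E_i\cdot s_i)=(E_i\cdot f_i)=-1$. Being matched says that
$$
s_1-f_1\equiv s_2-f_2\qtq{on} W_{\bar K}.
\eqno{(\ref{main.pf}.1)}
$$

\smallskip

{\it The contraction.} Let $A$ be ample on $W$ as in (\ref{pair.defn}.3). Lemma~\ref{cast.lem}, applied over $R$ to a multiple of $A$, gives $W\to\bar X$, contracting exactly the $E_i$, to disjoint sections $\bar x_i$. Let $X^u$ and $X^v$ be the Stein factorizations of the maps $W\to\bar X\times\p^1$ given by $u$ and $v$. Glue the part of $X^u$ over $\bar X\setminus\bar x_2$ to the part of $X^v$ over $\bar X\setminus\bar x_1$. We get a proper, flat $R$-scheme $X$ and a morphism $q:W\to X$ that contracts the rulings $f_1$ and $s_2$.

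Let $q_i:E_i\to\p^1_R$ be the corresponding projection. For $j\geq0$ we have
$$
R^1q_{i*}\o_{E_i}(-jE_i)=0\qtq{and}q_{i*}\o_{E_i}(-jE_i)=\operatorname{Sym}^j\bigl(\o(1)^{\oplus2}\bigr).
$$
We apply the theorem on formal functions as in the proof of Castelnuovo's criterion \cite[V.5.7]{hartsh}. It shows that $\Lambda_i:=q(E_i)\cong\p^1_R$, that $X$ is smooth over $R$ along the $\Lambda_i$, and that $q$ is the blow-up of $\Lambda_1\cup\Lambda_2$. In particular $X_K$ is a smooth 3-fold.

\smallskip

{\it The generic fiber is not projective.} Pushing forward (\ref{main.pf}.1) gives $\Lambda_1+\Lambda_2\equiv 0$ on $X_{\bar K}$.

\smallskip

{\it The special fiber is projective.} Set $\lambda=(\theta_1+\theta_2)/2$. For small rational $\epsilon>0$, the class
$$
A_1:=A+\epsilon\bigl(\psi^*D_0-\lambda\, u^*\o(1)\bigr)\in\pic(W_0)_\q
$$
is ample. Note that $(A\cdot s_i)=(A\cdot f_i)$, that $(\psi^*D_0\cdot s_i)=\theta_i$ and that $(\psi^*D_0\cdot f_i)=0$. So the class
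$$
G:=A_1+(A_1\cdot f_1)E_1+(A_1\cdot s_2)E_2
$$
on $W_0$ satisfies
$$
(G\cdot f_1)=(G\cdot s_2)=0,\qquad (G\cdot s_1)=\epsilon(\theta_1-\lambda)>0,\qquad (G\cdot f_2)=\epsilon(\lambda-\theta_2)>0.
$$
The map $W_0\to X_0$ is the blow-up of two smooth curves in the smooth locus. Hence $G$ is the pull-back of a class $G_X\in\pic(X_0)_\q$, which has positive degree on both curves.

The class $G$ is nef on $E$, and it is the sum of an ample class and an effective divisor supported on $E$. So it is nef, and it is big on every subvariety not contained in $E$. Thus $G_X$ has positive top self-intersection on every subvariety of $X_0$. It is ample by the Nakai--Moishezon criterion.

Spreading out $X$ over a neighborhood of $0\in T$ gives a counterexample to (\ref{main.thm}.2). This completes the proof of Theorem~\ref{main.thm}. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{D.cor}]\label{D.pf}
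Assume the special case. Let $Z\neq 0$ be a numerically trivial 1-cycle on a smooth projective $Y$, and let $\gamma\in H^2(Y)$. We need to show that $\gamma\cap[Z]=0$.

Carry out the above constructions over the field, ignoring the models. Let $\gamma_\cH\in H^2(\cH)$ be the trace of the pull-back of $\gamma$ along the finite, flat map $\cZ\to\cH$. Traces commute with base change \cite[XVII.6.2.3]{sga4}, so
$$
\psi^*\gamma_\cH\cap\bigl[(s_1-f_1)-(s_2-f_2)\bigr]=\gamma\cap[Z].
\eqno{(\ref{D.pf}.1)}
$$
The smooth projective 3-fold $X^u$ is obtained by contracting $f_1$ and $f_2$. The images $\Lambda_1,\Lambda_2$ of the quadrics are disjoint and have normal bundle $\o(-1)^{\oplus2}$. They are numerically equivalent by (\ref{main.pf}.1), hence homologous by assumption.

Now $H^2(W)$ is spanned by $H^2(X^u)$ and the $E_j$, and $\bigl(E_j\cdot(s_i-f_i)\bigr)=0$. So the left side of (\ref{D.pf}.1) is 0. \qed
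\end{say}

\end{document}
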